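\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Stability of Serre--Green--Naghdi bores]{Stability of monotone and undular bores of arbitrary height for the viscous Serre--Green--Naghdi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traveling bores of the one-dimensional Serre--Green--Naghdi equations with viscosity are considered. They are monotone if a dimensionless dispersion parameter $\sigma$ is at most $1/4$, and undular otherwise. It is shown that every bore with $\sigma\le 3/4$, whatever its height, is spectrally stable, and asymptotically stable under small perturbations of zero mass. The proof is a weighted energy estimate in integrated variables. The weight solves a Riccati inequality along the profile and compensates for the oscillations.
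\end{abstract}

\maketitle

\section{Introduction}

We study traveling waves of the Serre--Green--Naghdi system with viscosity,
\begin{equation}\label{SGN}
\begin{cases}
h_t+(hu)_x=0,\\
(hu)_t+\big(hu^2+\tfrac12gh^2+\tfrac13h^2(\partial_t+u\partial_x)^2h\big)_x=\mu(hu_x)_x .
\end{cases}
\end{equation}
Here $h>0$ is the depth, $u$ is the mean horizontal velocity, $g>0$ is gravity and $\mu>0$ is the viscosity coefficient. The inviscid system \cite{Se,GN} describes long water waves with no restriction on their amplitude \cite{La}. The viscous term is the usual one of shallow water theory \cite{GP}.

A \emph{bore} is a traveling wave that raises the depth from $h_0>0$ to $h_1>h_0$. Its shape depends on the number
\begin{equation}\label{sigma}
\sigma=\frac{g\,h_1(h_1-h_0)(2h_1+h_0)}{6\mu^2}.
\end{equation}
The profile is monotone if $\sigma\le1/4$. If $\sigma>1/4$ it is \emph{undular}: infinitely many decaying oscillations follow the front.

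The stability of bores is best understood for scalar, weakly nonlinear models. For the KdV--Burgers equation, profiles were constructed by Bona and Schonbek \cite{BS}, and the monotone ones were proved stable by Pego \cite{Pe}. Ranges of oscillatory profiles have been treated by Barker, Bronski, Hur and Yang \cite{BBHY}, with computer assistance, and by Chen, Eun, Kang and Shen \cite{CEKS}. See also \cite{KB}, and \cite{LS} for the BBM--Burgers equation. These recent scalar results allow large perturbations.

For systems, the stability results known to us concern monotone profiles. Without dispersion, the energy method in integrated variables of Matsumura and Nishihara \cite{MN} and Goodman \cite{Go} has been extended to shocks of any amplitude \cite{MW,VY,HH}. With dispersion, it gives spectral stability of weak shocks for constant capillarity (Humpherys \cite{Hu}) and for the nonlinear Bohm term (Folino, Plaza and Zhelyazov \cite{FPZ}). Stefanov \cite{St} studies monotone kinks of a dissipative Boussinesq equation with linear dispersion. Bores have been constructed for a dissipative Peregrine system \cite{BLMT} and for the Serre--Green--Naghdi equations with an artificial dissipative term \cite{BMT}, and they have been computed for Bona--Smith systems \cite{AHM}. For \eqref{SGN}, Kazerani \cite{Ka} proved that constant states are asymptotically stable. We know of no stability theorem for a bore of \eqref{SGN}, even a weak monotone one.

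Our purpose is to prove that all bores with $\sigma\le3/4$ are spectrally stable, and nonlinearly stable under small perturbations of zero mass (Theorem \ref{main}). The ratio $h_1/h_0$ is arbitrary. This covers every monotone bore, and the undular bores up to three times the threshold for oscillations. The case $\sigma>3/4$ is left open.

We use integrated variables and a reciprocal weight, as in \cite{MN,Hu,FPZ}, together with a dispersive analogue of the effective velocity used in \cite{VY,HH}. There is no small parameter with which to absorb the nonlinear dispersive term, and two observations take its place. First, the profile enters the weight only through an effective stiffness $k$ and an effective viscosity, and an exact identity shows that $k$ increases across the whole front. Second, the weight need not equal $1/k$. A Riccati inequality suffices, and we solve it along the oscillations with a Lyapunov function of the profile equation.

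Section \ref{s2} describes the profiles and constructs the weight. Section \ref{s3} formulates the stability problem. Section \ref{s4} contains the energy estimates and the main theorem. We close with some open problems.

\subsection*{On notation}
We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $\|\cdot\|_j$ for that of the Sobolev space $W^{j,2}=W^{j,2}(\R)$. Complex conjugation is denoted by $^*$. The constants $c_0,C>0$ depend only on the bore. All decimal constants are exact rational numbers.

\section{Structure of the bores}\label{s2}

Let $y$ be the Lagrangian mass coordinate. We measure depth in units of $h_1$, velocity in units of $\sqrt{gh_1}$ and time in units of $\sqrt{h_1/(3g)}$. Then \eqref{SGN} becomes
\begin{equation}\label{Lag}
(1/h)_t=u_y,\qquad u_t+P[h]_y=0,\qquad P[h]=\tfrac12h^2+h^2h_{tt}+\e h_t,
\end{equation}
where $\e^2=3\mu^2/(gh_1^3)$. Put $a=h_0/h_1\in(0,1)$. By reflection we may assume that the bore moves to the right, with speed $s>0$. We write it as
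\[
(h,u)=(H,\bar u)(z),\qquad z=t-y/s,\qquad H(-\infty)=a,\quad H(+\infty)=1.
\]
A dot denotes $d/dz$. Integrating \eqref{Lag} gives $\bar u=-s/H+\mathrm{const}$, $s^2=a(1+a)/2$, and
\begin{equation}\label{prof}
H^2\ddot H+\e\dot H=G(H):=s^2+\tfrac12-\frac{s^2}{H}-\tfrac12H^2 .
\end{equation}
The function $G$ is strictly concave, with simple zeros $a$ and $1$. Set
\[
\omega=1-s^2=\tfrac12(1-a)(2+a)\in(0,1).
\]
Then \eqref{sigma} reads $\sigma=\omega/\e^2$. We introduce the variables
\[
Y=\frac{1-1/H}{\omega},\qquad Q=\frac{\e\dot H}{\omega^2},\qquad d\theta=\frac{\omega\,dz}{\e H^2},
\]
and write $'=d/d\theta$. Thus $H=1/(1-\omega Y)$, and \eqref{prof} is the damped oscillator
\begin{equation}\label{osc}
Y'=Q,\qquad \sigma Q'=F(Y)-Q,\qquad F=\frac{G}{\omega^2}=-Y-\tfrac12H(H+2)Y^2 .
\end{equation}
The zeros of $F$ are $0$ and $Y_-=-2/(a(2+a))<-2/3$. Let $\Pi(Y)=-\int_0^YF$.

\subsection{Existence and bounds}

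\begin{lemma}\label{exist}
For all $a\in(0,1)$ and $\e>0$ there is a bore, and $H$ is unique up to translation. It converges exponentially to its limits, with all derivatives. If $\sigma\le1/4$, then $\dot H>0$. If $\sigma>1/4$, then $H-1$ changes sign infinitely often.
\end{lemma}

\begin{proof}
We argue as in \cite{BS}. The energy $E=\sigma Q^2/2+\Pi(Y)$ satisfies $E'=-Q^2$, and $\Pi\to\infty$ as $Y\uparrow1/\omega$. The point $(Y_-,0)$ is a saddle. One branch of its unstable manifold stays in $\{Y<Y_-,\,Q<0\}$. The other stays in $\{Y>Y_-,\,E<\Pi(Y_-)\}$ and tends to the origin by LaSalle's principle. The eigenvalues at the origin solve $\sigma\nu^2+\nu+1=0$. So the origin is hyperbolic, and it is a focus if $\sigma>1/4$.

For $Y_-<Y<0$ we have $0<F<-Y$. Hence $Q'>0$ on $Q=0$, and if $\sigma\le1/4$, then $(Q+2Y)'<0$ on $Q=-2Y$. In that case the orbit stays in $0<Q<-2Y$.
\end{proof}

If $\sigma>1/4$, let $\theta_c$ be the first zero of $Q$, and let $Y_c=Y(\theta_c)>0$. This is the first crest. If $\sigma\le1/4$, put $\theta_c=+\infty$. We call $\{\theta<\theta_c\}$ the \emph{front} and $\{\theta\ge\theta_c\}$ the \emph{tail}. Define
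\[
\zeta=H\dot H/\e=\sigma\omega HQ .
\]

\begin{lemma}\label{bounds}
Let $\sigma\le3/4$. Then $0<\zeta\le1/6$ on the front. If also $\sigma>1/4$, then:
\begin{enumerate}
\item[(i)] $Y_c\le1/18$;
\item[(ii)] $Y+\sigma Q\ge Y_c$ on the part of the front where $Y\ge-Y_c$;
\item[(iii)] on the tail, $-1/16\le Y\le1/18$, $|\zeta|\le0.053$, and
\begin{equation}\label{Pi}
0.9\,Y^2\le2\Pi\le1.06\,Y^2,\qquad -YF\ge0.9\,Y^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
On the front we regard $Q$ as a function of $Y$. For $Y\le0$ let $r=1/(1-Y)$ and $\bar Q=\frac12-\frac38r^2$. Note that $r\bar Q\le2/9$, with equality only at $r=2/3$. Also $\omega H\le r\le H$. Therefore \eqref{osc} gives $F\le(1-r^2)/2$, strictly if $Y<0$. At a point where $Q=\bar Q$ we would have
\[
\sigma Q\frac{d}{dY}(Q-\bar Q)=F-\bar Q+\tfrac34\sigma r^3\bar Q\le r^2\big(-\tfrac18+\tfrac9{16}r\bar Q\big)\le0,
\]
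and one of the two inequalities is strict. The orbit starts below $\bar Q$, so it stays below $\bar Q$ while $Y\le0$. There $\zeta\le\frac34r\bar Q\le\frac16$. This finishes the monotone case. In the undular case it also shows that $Q_0:=Q|_{Y=0}<1/8$.

(i) For $0\le Y<Y_c$ we have $dQ/dY\le-\frac43(1+Y/Q)$. By comparison, $Y_c$ is at most the first maximum of the solution of $\frac34X''+X'+X=0$ with $X(0)=0$, $X'(0)=\frac18$. That is,
\[
Y_c\le\frac{\sqrt3}{16}\exp\Big(-\frac{\arctan\sqrt2}{\sqrt2}\Big)<0.0552<\frac1{18}.
\]
On this part of the front $Q\le1/8$ and $H\le18/17$, so again $\zeta\le1/6$.

(ii) We have $\frac d{dY}(Y+\sigma Q)=F/Q\le-Y/Q$. This proves (ii) for $Y\ge0$, and gives $Q_0>Y_c$. Since $F\le Y_c<Q_0$ on $[-Y_c,0]$, we have $Q\ge Q_0$ there, whereas $Q\le Q_0$ on $[0,Y_c]$. Thus, for $-Y_c\le Y\le0$,
\[
Y+\sigma Q-Y_c\ge\int_Y^{Y_c}\frac{X\,dX}{Q(X)}\ge\frac1{Q_0}\int_Y^{Y_c}X\,dX\ge0 .
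\]

(iii) We have $H(H+2)\le3$ for $Y\le0$ and $H(H+2)\le3.24$ for $0\le Y\le1/18$. By \eqref{osc}, this gives \eqref{Pi} on $[-1/16,1/18]$, and also $2\Pi(-1/16)\ge15/16^3$. On the tail,
\[
\sigma Q^2+2\Pi(Y)\le2\Pi(Y_c)\le1.06/18^2<15/16^3 .
\]
Hence $-1/16\le Y\le Y_c$ and $|\zeta|\le\frac1{17}\sqrt{0.75\cdot1.06}<0.053$.
\end{proof}

\subsection{Monotonicity of the effective stiffness}

The energy estimate will involve the functions
\begin{equation}\label{km}
m=\e-2H\dot H=\e(1-2\zeta),\qquad k=H^2\big(H+4H\ddot H+2\dot H^2\big).
\end{equation}
Without dispersion they would be the viscosity $\e$ and the squared Lagrangian wave speed $H^3$. By \eqref{prof},
\begin{equation}\label{k2}
k=H^3+4HG(H)-2\e^2\zeta(2-\zeta).
\end{equation}

\begin{lemma}\label{stiff}
If $\sigma\le3/4$, then $m\ge2\e/3$ on $\R$, and $\dot k>0$ on the front.
\end{lemma}

\begin{proof}
The bound on $m$ follows from Lemma \ref{bounds}. Let $\partial=\e H^2\,d/dz$, so that $\partial H=\e^2H\zeta$. Put
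\[
j=\partial\zeta=HG-\e^2\zeta(1-\zeta),\qquad n=H\big(s^2+\tfrac12-\tfrac34H^2\big),\qquad \Psi=n-\frac{1-\zeta}{\zeta}\,j .
\]
Differentiating \eqref{k2} gives $\partial k=4\e^2\zeta\Psi$. Moreover,
\[
\partial n=\e^2\zeta\big(n-\tfrac32H^3\big),\qquad \partial j=\e^2\zeta\big(n-\tfrac34H^3\big)-\e^2(1-2\zeta)j .
\]
These formulas yield the identity
\begin{equation}\label{Psi}
\partial\Psi+\e^2(1-2\zeta)\Psi=\frac{j^2}{\zeta^2}+\tfrac34\e^2H^3(1-3\zeta).
\end{equation}
On the front $0<\zeta\le1/6$, so $\partial\Psi\ge\frac38\e^2a^3$ wherever $\Psi\le0$. If $\Psi\le0$ at one point of the front, it follows that $\Psi\to-\infty$ as $z\to-\infty$. But $Q'/Q$ tends to the unstable eigenvalue of the saddle, so $j/\zeta$ and $\Psi$ have finite limits there. Hence $\Psi>0$.
\end{proof}

\subsection{The weight}

\begin{lemma}\label{weight}
If $\sigma\le3/4$, there is a Lipschitz function $w:\R\to(0,1]$ with $\inf w>0$ such that
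\begin{equation}\label{Ric}
(w-k)^2\le1.9\,mH^2\dot w\qquad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}
If $\sigma\le1/4$, take $w=k$, which increases from $a^3$ to $1$. Now let $\sigma>1/4$. If we write $k=1+\omega f$ and $w=1-\omega\varphi$, then \eqref{Ric} reads
\begin{equation}\label{Ric2}
(\varphi+f)^2\le-1.9\,(1-2\zeta)\varphi' .
\end{equation}
From \eqref{osc}, \eqref{k2} and $H-1=\omega HY$ we find
\begin{equation}\label{f}
f=\alpha Y-\beta\big(Y+(1-\tfrac12\zeta)Q\big),\qquad \alpha=3-(H-1)^2(H+3),\quad\beta=4\omega H .
\end{equation}
For $-1/16\le Y\le1/18$ we have $|H-1|\le1/17$. Hence $2.98\le\alpha\le3$ and $0\le\beta\le4.24$ there.

\emph{Step 1: the tail.} Let $N=2\Pi+\sigma YQ+\sigma Q^2$, which is nonnegative by \eqref{Pi}. By \eqref{osc} and \eqref{Pi},
\[
\cD:=-N'=(2-\sigma)Q^2+YQ-YF\ge0.9\,Y^2+YQ+1.25\,Q^2 .
\]
Also
\[
1.4\,\cD-N\ge0.2\,Y^2+(1.4-\sigma)YQ+(2.8-2.4\sigma)Q^2\ge0 .
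\]
Indeed, the discriminant of this form is convex in $\sigma$ and negative at $\sigma=0$ and $\sigma=3/4$. We take $\varphi=16N$ on the tail. Since $N\le N(\theta_c)\le1.06/18^2$,
\[
0\le\varphi\le\tfrac{16}{18}\sqrt{1.06\cdot1.4\,\cD}\le1.1\sqrt{\cD}.
\]

Write $f=f_1Y-f_2Q$, with $f_1=\alpha-\beta$ and $f_2=\beta(1-\zeta/2)$. The Cauchy--Schwarz inequality for the form $0.9Y^2+YQ+1.25Q^2$, whose determinant is $7/8$, gives
\[
f^2\le\tfrac87\big(1.25f_1^2+f_1f_2+0.9f_2^2\big)\cD .
\]
The expression in parentheses is convex in each of the variables $\alpha\in[2.98,3]$, $\beta\in[0,4.24]$ and $1-\zeta/2\in[0.97,1.03]$. At the vertices of this box it is at most $11.25$ when $\beta=0$, and at most $13.7$ when $\beta=4.24$. So $|f|\le4\sqrt{\cD}$. Consequently
\[
(\varphi+f)^2\le26.01\,\cD\le1.9\cdot0.894\cdot16\,\cD,
\]
which implies \eqref{Ric2} because $1-2\zeta\ge0.894$. Note also that $\varphi(\theta_c)\le16.96\,Y_c^2\le Y_c$.

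\emph{Step 2: the approach to the crest.} Let $\theta_*<\theta_c$ be the point of the front where $Y=-Y_c$. On $[\theta_*,\theta_c)$ put $T=\theta_c-\theta$. By Lemma \ref{bounds}(ii),
\[
Y''\le-(Y+Q)/\sigma\le-\tfrac43Y_c .
\]
Thus $Y\le Y_c(1-\frac23T^2)$, and in particular $T\le\sqrt3$. Since $1-\zeta/2>\sigma$, the same lemma and \eqref{f} give $f\le\alpha Y\le3Y+0.02\,Y_c$.

On this interval we take $\varphi=Y_c(1+T)$. Then
\[
\varphi+f\le Y_c(4.02+T-2T^2)\le4.2\,Y_c .
\]
Wherever $\varphi+f>0$ we therefore have $(\varphi+f)^2\le17.64\,Y_c^2\le Y_c=-\varphi'$. So \eqref{Ric2} holds there, as $1-2\zeta\ge2/3$. At $\theta_*$ we have $\varphi+f\le(1+\sqrt3-2.98)Y_c<0$, that is, $k<1-\omega\varphi$.

\emph{Step 3: gluing.} Define
\[
w_0=\begin{cases}k,&\theta\le\theta_*,\\ \min\{k,\,1-\omega\varphi\},&\theta_*\le\theta<\theta_c,\\ 1-\omega\varphi,&\theta\ge\theta_c.\end{cases}
\]
Then $\min\{a^3,5/6\}\le w_0\le1$. Inequality \eqref{Ric} holds almost everywhere: by Lemma \ref{stiff} on the part of the front where $w_0=k$, and by Steps 1 and 2 elsewhere. The function $w_0$ is Lipschitz except for a possible jump at $\theta_c$. This jump is upward, because $w_0(\theta_c-)\le1-\omega Y_c\le w_0(\theta_c)$.

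Set $w=w_0$ on the tail and $w=\max\{w_0,\,w_0(\theta_c)-L(\theta_c-\theta)\}$ on the front. This function is Lipschitz. Where it differs from $w_0$ we have $w'=L$, while $|w-k|$ is bounded independently of $L$. So \eqref{Ric} holds for large $L$.
\end{proof}

For $\eta,R\in\mathbb C$ define
\[
\cQ(\eta,R)=\frac m{H^2}|\eta|^2+\frac{w-k}{wH^2}\Re(\eta^*R)+\frac{\dot w}{2w^2}|R|^2 .
\]
Completing the square in $R$ and using \eqref{Ric}, we obtain, for almost every $z$,
\begin{equation}\label{coer}
\cQ(\eta,R)\ge\frac{m}{20H^2}|\eta|^2\ge c_0|\eta|^2 .
\end{equation}

\section{The stability problem}\label{s3}

Let $v$ and $\tilde u$ be the perturbations of $1/h$ and $u$. The linearization of \eqref{Lag} about the bore is
\begin{equation}\label{lin}
v_t=\tilde u_y,\qquad\tilde u_t=-\pi_y,\qquad\pi=H^2\eta_{tt}+\e\eta_t+(H+2H\ddot H)\eta,
\end{equation}
where $\eta=-H^2v$. Eliminating the time derivatives from $\pi$ gives
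\begin{equation}\label{pilin}
(1-H^4\partial_y^2)\pi=b_1v+b_2\tilde u_y .
\end{equation}
Here $b_1,b_2$ are smooth functions of $z$, and $b_1+H^3$ and $b_2+\e H^2$ decay exponentially at $\pm\infty$.

In the coordinates $(t,z)$, the operator $\partial_t$ becomes $\partial_t+\partial_z$, and $\partial_y=-s^{-1}\partial_z$. The linearized operator is therefore
\[
\cL(v,\tilde u)=(-v_z+\tilde u_y,\;-\tilde u_z-\pi_y),
\]
with $\pi\in W^{2,2}$ given by \eqref{pilin}. It is a bounded perturbation of $-\partial_z$ on $L^2\times W^{1,2}$, with domain $W^{1,2}\times W^{2,2}$. Translation invariance makes $0$ an eigenvalue.

\begin{definition}
The bore is \emph{spectrally stable} if the spectrum of $\cL$ lies in $\{\Re\lambda<0\}\cup\{0\}$.
\end{definition}

\subsection{The essential spectrum}

\begin{lemma}\label{ess}
Let $\Re\lambda\ge0$ and $\lambda\ne0$. Then either $\lambda$ is in the resolvent set of $\cL$, or it is an eigenvalue with a smooth, exponentially decaying eigenfunction.
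\end{lemma}

\begin{proof}
The resolvent equation is a first order system $X_z=\mathbb A(z,\lambda)X+\Phi$ for $X=(v,\tilde u,\pi,\pi_y)$, with $\Phi\in L^2$. The matrix $\mathbb A$ converges exponentially to the matrices associated with the constant depths $a$ and $1$.

Consider any constant depth $H>0$, keeping $s$ fixed. The associated matrix has an imaginary eigenvalue $-is\kappa$ only if $\Lambda=\lambda-is\kappa$ solves
\[
(1+H^4\kappa^2)\Lambda^2+\e H^2\kappa^2\Lambda+H^3\kappa^2=0 .
\]
This forces $\Re\lambda<0$ if $\kappa\ne0$, and $\lambda=0$ if $\kappa=0$. So all these matrices are hyperbolic. By continuity in $H$, they have the same number of unstable eigenvalues.

For hyperbolic limits with equal unstable dimensions, the operator $\partial_z-\mathbb A:W^{1,2}\to L^2$ is Fredholm of index zero, and its kernel consists of exponentially decaying functions \cite{Pa,KP}. If the kernel is trivial, the resolvent equation is uniquely solvable. Its second component then shows that $\tilde u\in W^{2,2}$, so $\lambda$ is in the resolvent set.
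\end{proof}

\subsection{Integrated variables}

For the nonlinear problem we write
\begin{equation}\label{VU}
1/h=1/H+V_y,\qquad u=\bar u+U_y,
\end{equation}
and look for $(V,U)\in W^{2,2}\times W^{3,2}$ satisfying
\begin{equation}\label{int}
V_t=U_y,\qquad U_t=-\pi,\qquad\pi=P[h]-P[H].
\end{equation}
Time derivatives are again taken at fixed $y$. Put
\[
\eta=h-H=-hHV_y,\qquad\xi=-h^2U_{yy},\qquad Z=(\eta,\xi),\qquad p=\dot H/H^2 .
\]
Then $h_t=\xi+ph^2$, and therefore
\begin{equation}\label{Z}
\eta_t=\xi+p(h+H)\eta,\qquad\pi=h^2\xi_t+A\xi+B\eta .
\end{equation}
Here $A=\e+2ph^3$, and $B=B(h,z)$ is the difference quotient, between $H$ and $h$, of the polynomial $h\mapsto\frac12h^2+\e ph^2+\dot ph^4+2p^2h^5$. Since $\xi_t=h^2\pi_{yy}+2h_t\xi/h$, we obtain
\begin{equation}\label{ell}
\pi-h^4\pi_{yy}=(A+2h\xi+2ph^3)\xi+B\eta .
\end{equation}

\begin{lemma}\label{local}
Small data in $W^{2,2}\times W^{3,2}$ give a unique local solution of \eqref{int}, of class $C^1$ in time. It can be continued as long as its norm stays small, and $\|\pi\|_1\le C\|Z\|$.
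\end{lemma}

\begin{proof}
For small $V$, the operator $h^{-4}-\partial_y^2$ is coercive and is an isomorphism from $W^{3,2}$ onto $W^{1,2}$. As $W^{1,2}$ is an algebra, \eqref{ell} defines a map $(t,V,U)\mapsto\pi\in W^{3,2}$. On a small ball this map is continuous, and Lipschitz in $(V,U)$ uniformly in $t$. Thus \eqref{int} is an ordinary differential equation in $W^{2,2}\times W^{3,2}$. Testing \eqref{ell} with $h^{-4}\pi$ gives the bound.
\end{proof}

\section{Energy estimates}\label{s4}

Throughout this section $\sigma\le3/4$, and $w$ is the weight of Lemma \ref{weight}.

\begin{lemma}[spectral estimate]\label{spec}
The operator $\cL$ has no eigenvalue with $\Re\lambda\ge0$, $\lambda\ne0$.
\end{lemma}

\begin{proof}
An eigenfunction solves \eqref{lin} with $\partial_t$ replaced by $D=\lambda+\partial_z$, and it decays exponentially. Integrating the first two equations shows that $v$ and $\tilde u$ have mean zero. So $v=V_y$ and $\tilde u=U_y$, where $V,U$ decay exponentially and satisfy $DV=U_y$, $DU=-\pi$. Define
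\[
R=-U-H^2D\eta-m\eta .
\]
Since $m+2H\dot H=\e$ and $\dot m=-2\dot H^2-2H\ddot H$, we have
\[
DR=\pi-H^2D^2\eta-\e D\eta-\dot m\eta=\frac k{H^2}\,\eta .
\]
Multiply by $R^*/w$, integrate in $z$ and take real parts:
\[
\Re\lambda\int\frac{|R|^2}w+\int\frac{\dot w}{2w^2}|R|^2=\int\frac k{wH^2}\Re(\eta^*R).
\]
Similarly, $DV=U_y$ and $V_y=-\eta/H^2$ give
\[
\Re\lambda\int|V|^2=\int\frac{\Re(\eta^*U)}{H^2}
=-\int\frac{\Re(\eta^*R)+m|\eta|^2}{H^2}-\Re\lambda\int|\eta|^2 .
\]
The sum of these identities is
\[
\Re\lambda\int\Big(|V|^2+|\eta|^2+\frac{|R|^2}w\Big)+\int\cQ(\eta,R)=0 .
\]
By \eqref{coer}, $\eta=0$. Hence $v=0$ and $\tilde u_y=0$, so $\tilde u=0$.
\end{proof}

\begin{lemma}[nonlinear estimate]\label{apriori}
Let $M(t)=\|V(t)\|_2+\|U(t)\|_3$. There are $\delta_1,\gamma,C>0$ such that every solution of \eqref{int} with $M\le\delta_1$ on $[0,t]$ satisfies
\begin{gather}
M(t)^2+\int_0^t\|Z(\tau)\|^2d\tau\le CM(0)^2,\label{ap1}\\
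\|Z_y(t)\|\le Ce^{-\gamma t}\|Z_y(0)\|+C\int_0^te^{-\gamma(t-\tau)}\|Z(\tau)\|\,d\tau .\label{ap2}
\end{gather}
\end{lemma}

\begin{proof}
Spatial integrals are now taken in $y$. By Sobolev's inequality, $|U|+|Z|\le C\delta_1$. By \eqref{Z}, $|\eta_t|\le C|Z|$.

\emph{Step 1: the integrated energy.} Define
\[
R=-U-(h^2h_t-H^2\dot H)-(\e-4H\dot H)\eta .
\]
Since $P[h]=\frac12h^2-2hh_t^2+(h^2h_t+\e h)_t$, we have
\[
R_t=\tfrac12(h^2-H^2)-2(hh_t^2-H\dot H^2)+4(H\dot H\eta)_t .
\]
Expanding in $\eta$ and $\eta_t$ gives the pointwise relations
\[
R_t=\frac k{H^2}\eta+O(|Z|^2),\qquad -U=R+H^2\eta_t+m\eta+O(|Z|^2).
\]
In particular $|R+U|\le C|Z|$ and $|R|\le C\delta_1$. Moreover $\frac12\frac d{dt}\|V\|^2=\int\eta U/(hH)$. Combining these formulas, we find
\begin{equation}\label{E0}
\frac12\frac d{dt}\int\Big(V^2+\eta^2+\frac{R^2}w\Big)+\int\cQ(\eta,R)\le C\delta_1\|Z\|^2 .
\end{equation}

\emph{Step 2: the kinetic energy.} We have $\frac12\frac d{dt}\|U_y\|^2=\int U_{yy}\pi=-\int\xi\pi/h^2$. By \eqref{Z},
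\begin{equation}\label{E1}
\frac12\frac d{dt}\big(\|U_y\|^2+\|\xi\|^2\big)+\int\frac A{h^2}\xi^2=-\int\frac B{h^2}\eta\xi .
\end{equation}
By Lemma \ref{bounds}, $A=\e(1+2\zeta)+O(\delta_1)\ge\e/2$. Add a small multiple of \eqref{E1} to \eqref{E0}, use \eqref{coer} and Young's inequality, and then take $\delta_1$ small. Integration in time gives
\begin{equation}\label{low}
\|(V,U,U_y,Z)(t)\|^2+\int_0^t\|Z(\tau)\|^2d\tau\le CM(0)^2 .
\end{equation}

\emph{Step 3: the derivative.} Solve \eqref{Z} for $Z_t$ and differentiate in $y$. The result is
\[
(Z_y)_t=\mathbb B(t-y/s)Z_y+\Gamma,\qquad
\mathbb B=\begin{pmatrix}2pH&1\\-B/H^2&-A/H^2\end{pmatrix}\bigg|_{h=H},
\]
where $|\Gamma|\le C(|Z|+|\pi|)(1+|Z_y|)+C|\pi_y|$. By Lemma \ref{local},
\[
\|\Gamma\|\le C\|Z\|+C\delta_1\|Z_y\| .
\]
As $z\to\pm\infty$, the matrix $\mathbb B(z)$ tends to a matrix with trace $-\e/H(\pm\infty)^2$ and determinant $1/H(\pm\infty)$. The eigenvalues of both limits have negative real part. Hence the evolution operator of $dX/dz=\mathbb B(z)X$ from $z_1$ to $z_2\ge z_1$ is bounded by $Ce^{-2\gamma(z_2-z_1)}$ for some $\gamma>0$. Indeed, this holds on two half-lines, and the compact interval between them only changes $C$.

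Apply Duhamel's formula for each fixed $y$ and take $L^2$ norms. For small $\delta_1$, Gronwall's inequality gives \eqref{ap2}. Finally, $M$ is comparable to $\|(V,U,U_y,Z,Z_y)\|$, so \eqref{low} and \eqref{ap2} imply \eqref{ap1}.
\end{proof}

\begin{theorem}[stability]\label{main}
Let $g,\mu>0$ and $h_1>h_0>0$ satisfy
\[
g\,h_1(h_1-h_0)(2h_1+h_0)\le\tfrac92\mu^2,
\]
that is, $\sigma\le3/4$. Then the bore from $h_0$ to $h_1$ has the following properties.
\begin{enumerate}
\item[(a)] It is spectrally stable.
\item[(b)] There are $\delta,C>0$ such that, for data of the form \eqref{VU} with $\|V_0\|_2+\|U_0\|_3\le\delta$, system \eqref{Lag} has a unique global solution with $(V,U)\in C^1([0,\infty);W^{2,2}\times W^{3,2})$. It satisfies
\[
\sup_{t\ge0}\big(\|V(t)\|_2+\|U(t)\|_3\big)\le C\big(\|V_0\|_2+\|U_0\|_3\big)
\]
and
\[
\lim_{t\to\infty}\big(\|(h-H)(t)\|_1+\|(u-\bar u)(t)\|_{W^{1,\infty}}\big)=0 .
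\]
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Lemmas \ref{ess} and \ref{spec}.

For (b), Lemma \ref{local}, estimate \eqref{ap1} and a continuity argument give global existence and the uniform bound. The function $\|Z(t)\|^2$ is integrable, and by \eqref{Z} it has bounded derivative. So it tends to zero. By \eqref{ap2}, $\|Z(t)\|_1\to0$. This gives $\|h-H\|_1\to0$ and $\|U_{yy}\|_1\to0$. Finally, $\|U_y\|_{L^\infty}^2\le2\|U_y\|\,\|U_{yy}\|\to0$.
\end{proof}

\begin{remark}
Part (a) involves no mass condition. For rapidly decaying perturbations, the form \eqref{VU} in part (b) means that $1/h-1/H$ and $u-\bar u$ have zero integral in $y$. One of these two conditions can always be arranged by translating the bore. The constant $\delta$ depends on the bore.
\end{remark}

\section{Discussion and open problems}

Theorem \ref{main} establishes the stability of all monotone bores of \eqref{SGN}, and of a range of undular bores that does not shrink as the height grows. The number $3/4$ comes from the estimates of Section \ref{s2}, and we do not claim that it is a stability threshold. Sections \ref{s3} and \ref{s4} apply to any bore for which $\sup|\zeta|<1/2$ and \eqref{Ric} has a Lipschitz solution bounded above and away from zero. This condition involves only the profile equation.

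The oscillations covered here are strongly damped. Bores with small viscosity, which carry long trains of nearly periodic waves, will probably need a different argument. Two further problems remain open. The first is nonlinear stability for perturbations of nonzero mass, which should send a diffusion wave away from the bore. The second is stability under perturbations that depend on a transverse variable.

\end{document}
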